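# An elementary proof of the quasiconformal Hopf theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez, Mira and Tassi proved that a smooth immersed sphere in $\mathbb R^3$ satisfying $(H-c)^2\le\mu(H^2-K)$, with $\mu<1$, is round. Their proof rests on the Bers–Nirenberg representation for elliptic equations with discontinuous coefficients. We give a short proof that uses only calculus, Stokes' theorem and the Poincaré–Hopf theorem.

## 1. Introduction

All surfaces and maps are $C^\infty$. We write $H$ and $K$ for the mean and Gauss curvatures, and $\kappa_1\ge\kappa_2$ for the principal curvatures.

**Theorem 1** (Gálvez–Mira–Tassi [GMT, Theorem 1.1]). *Let $X:S^2\to\mathbb R^3$ be an immersion such that*
$$(H-c)^2\le\mu\,(H^2-K)\tag{1}$$
*for some constants $c\in\mathbb R$ and $\mu<1$. Then $X$ is a diffeomorphism onto a round sphere.*

**Previous work.** The case $\mu=0$ is Hopf's theorem [Ho]. The real analytic case is due to Voss and Münzner [Mü]. The strictly convex case follows from a theorem of Han, Nadirashvili and Yuan [HNY]; see also [GWZ, GM].

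The only proof of the general case that I know is the one in [GMT]. Like Hopf's, it shows that umbilics are isolated and have non-positive index. It has four steps.

1. Inequality (1) is turned into a fully nonlinear equation with discontinuous coefficients, which is linearized against the osculating sphere.
2. Contact of infinite order is excluded by the Bers–Nirenberg representation [BN] and the Hölder continuity of quasiconformal homeomorphisms.
3. The Hessian of the solution is studied through its first Taylor term, an index lemma from [AM], and the maximum principle.
4. An asymptotic expansion transfers the result from this Hessian to the shape operator.

The deep step is the second. A recent treatment of it [Ch, §3.1] uses the $L^p$ theory of the Beurling transform and the measurable Riemann mapping theorem.

**What is new.** The theorem is not new, but the proof is. We work with the map $f=N+cX$, where $N$ is the unit normal. Its differential is exactly $cI-A$, where $A$ is the shape operator, so steps 1 and 4 disappear. Because $f$ is defined on the whole closed surface, step 2 reduces to one application of Stokes' theorem and the Cauchy–Schwarz inequality (Lemmas 1 and 2). Step 3 becomes the observation that a certain plane curve turns clockwise (Lemma 3). No result on elliptic equations or quasiconformal maps is used, not even the existence of isothermal coordinates.

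Sections 2 and 3 contain the complete proof. Section 4, which is not needed for Theorem 1, recovers the three refinements of it given in [GMT].

**Sources of the ideas.** For $c\neq 0$, the map $f/c$ is the classical parallel surface. Lemma 1 adapts the monotonicity argument behind Simon's proof [Si] of the Li–Yau inequality [LY]. Lemma 2 is the classical length–area method. Energy estimates for logarithms of $|f|$ are familiar for maps of bounded or finite distortion; see for example [OZ]. The use of the first Taylor term and the final index count follow [Ho] and [GMT].

We use the Poincaré–Hopf theorem in the following form [Ho]: *the indices of a continuous line field on $S^2$ with finitely many singularities add up to $2$.* The index at a point is the total change in the angle of the line along a small counterclockwise coordinate circle, divided by $2\pi$.

## 2. Three lemmas

Let $X:\Sigma\to\mathbb R^3$ be an immersed surface with unit normal $N$ and shape operator $A=-dN$. We identify $T_q\Sigma$ with $N(q)^\perp$ and use the induced metric and area. Norms of linear maps are Hilbert–Schmidt norms.

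In this section $f:\Sigma\to\mathbb R^3$ is any map with $\langle df,N\rangle=0$. Thus $B:=df$ is an endomorphism of each tangent plane. We consider the inequality
$$\lambda|B|^2\le-2\det B,\tag{Q}$$
where $\lambda>0$ is a constant. Under (Q), at each point either $B=0$ or $\det B<0$. We call $f$ *flat* at $p$ if all its derivatives of positive order vanish at $p$.

In the first two lemmas, $\Omega\subset\Sigma$ is a compact domain with smooth, possibly empty, boundary. Theorem 1 needs only $\Omega=\Sigma=S^2$.

**Lemma 1.** *Suppose that (Q) holds on $\Omega$ and that $f$ has no zero on $\partial\Omega$. Then there is a constant $C$ such that*
$$\int_\Omega\bigl|\nabla\log(|f|^2+t)\bigr|^2\le C\log\frac1t\qquad\text{for }0<t\le\tfrac12 .$$

*Proof.* Put
$$\rho=|f|^2+t,\qquad h=\langle f,N\rangle,\qquad \omega=\langle N\times f,\,df\rangle .$$
Let $e_1,e_2$ be an orthonormal tangent basis with $e_1\times e_2=N$. Subscripts denote derivatives along these vectors, and we identify a 2-form with its value on $(e_1,e_2)$. Since $f_1\times f_2=(\det B)N$, we have
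$$d\omega=2\det B+E,\qquad E=\det(N_1,f,f_2)-\det(N_2,f,f_1),$$
and, by Lagrange's identity,
$$d\rho\wedge\omega=2\,\langle f\times(N\times f),\,f_1\times f_2\rangle=2(|f|^2-h^2)\det B .$$
The vectors $N_i$ and $f_j$ are tangent, so only the normal part $hN$ of $f$ contributes to $E$. Hence $|E|\le|h||A||B|$. Using (Q), and then $xy\le\lambda x^2+y^2/(4\lambda)$ with $x=|h||B|/\rho$ and $y=|A|$, we obtain
$$
d\Bigl(\frac\omega\rho\Bigr)=\frac{2(h^2+t)\det B}{\rho^2}+\frac E\rho
\le-\lambda\frac{(h^2+t)|B|^2}{\rho^2}+\frac{|h||B|}{\rho}|A|
\le-\lambda\frac{t|B|^2}{\rho^2}+\frac{|A|^2}{4\lambda}.\tag{2}
$$

By Stokes' theorem, the integral of the left side over $\Omega$ is $\int_{\partial\Omega}\omega/\rho$. This is bounded independently of $t$, and is zero if $\partial\Omega$ is empty. So the function $J(t)=\int_\Omega|B|^2/\rho$ satisfies
$$-tJ'(t)=\int_\Omega\frac{t|B|^2}{\rho^2}\le C_0$$
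with $C_0$ independent of $t$. Therefore $J(t)\le J(1)+C_0\log(1/t)$ for $t\le1$. The lemma follows because $|\nabla\log\rho|^2\le4|B|^2/\rho$. ∎

**Lemma 2.** *Under the hypotheses of Lemma 1, suppose that $f$ vanishes and is flat at $p\in\Omega$. Then $f\equiv0$ near $p$.*

*Proof.* The point $p$ is interior to $\Omega$. Take a coordinate disc in $\Omega$ centered at $p$, with coordinate $z=re^{i\theta}$, and suppose that $f\not\equiv0$ on it. After rescaling $z$, the disc contains $\{|z|\le1\}$, and $|f|^2\ge\delta>0$ on an arc of the unit circle of length $\alpha>0$.

Fix an integer $n\ge1$. For small $\varepsilon>0$ put
$$\ell=\log(1/\varepsilon),\qquad u=\log(|f|^2+\varepsilon^n).$$
By flatness, $|f|^2\le\varepsilon^n$ on $|z|=\varepsilon$ once $\varepsilon$ is small. Along each radial segment from that circle to the arc, $u$ therefore increases by at least $n\ell+\log(\delta/2)>0$. By Cauchy–Schwarz,
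$$\bigl(n\ell+\log(\delta/2)\bigr)^2\le\Bigl(\int_\varepsilon^1|u_r|\,dr\Bigr)^2\le\ell\int_\varepsilon^1u_r^2\,r\,dr .$$
Integrate over the arc and apply Lemma 1 with $t=\varepsilon^n$. The Euclidean and induced metrics are comparable on $\{|z|\le1\}$, so
$$\alpha\bigl(n\ell+\log(\delta/2)\bigr)^2\le C'n\ell^2,$$
with $C'$ independent of $n$ and $\varepsilon$. Dividing by $n\ell^2$ and letting $\varepsilon\to0$ gives $\alpha n\le C'$. This is false for large $n$. ∎

Where $\det B<0$, the endomorphism $B$ has one positive and one negative eigenvalue. Let $\mathcal L$ be the continuous field of eigenlines of the positive eigenvalue.

**Lemma 3.** *Suppose that (Q) holds near $p$ and that $f$ is not flat at $p$. Then $\det B<0$ in a punctured neighborhood of $p$, and $\mathcal L$ has index at most $0$ at $p$.*

*Proof.* We may assume $X(p)=f(p)=0$. Let $P$ be the orthogonal projection of $\mathbb R^3$ onto $T_p\Sigma\cong\mathbb C$. Use $z=P\circ X=re^{i\theta}$ as a coordinate near $p$, and put $F=P\circ f$. A tangent vector $v$ has coordinates $Pv$, so *the Jacobian matrix $DF$ is exactly the matrix of $B$ in this chart.* In particular $\det DF=\det B$, and $|DF|=(1+o(1))|B|$ as $z\to0$.

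It follows that $F$ is not flat at $0$. Write its first nonzero homogeneous Taylor term as $r^n\gamma(\theta)$, where $n\ge1$ and $\gamma\not\equiv0$ is a closed plane curve. As $r\to0$, uniformly in $\theta$,
$$r^{1-n}DF\cdot e^{i\theta}\to n\gamma(\theta),\qquad r^{1-n}DF\cdot ie^{i\theta}\to\gamma'(\theta),\tag{3}$$
where $DF$ is evaluated at $re^{i\theta}$. Multiplying (Q) by $r^{2-2n}$ and passing to the limit gives
$$\lambda\bigl(n^2|\gamma|^2+|\gamma'|^2\bigr)\le-2n\det(\gamma,\gamma').\tag{4}$$
In particular $|\gamma'|\le(2n/\lambda)|\gamma|$. Since $\gamma\not\equiv0$, Gronwall's inequality shows that $\gamma$ never vanishes. Then (4) gives $\det(\gamma,\gamma')<0$. So $\gamma$ turns strictly clockwise about $0$, and its winding number $w$ is at most $-1$.

By (3), for every small $r>0$ the loop $\theta\mapsto DF\cdot e^{i\theta}$ avoids $0$ and has winding number $w$. Thus $B\ne0$, and hence $\det B<0$, in a punctured neighborhood of $p$.

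Let $\varphi(\theta)$ be a continuous choice of the angle of $\mathcal L$ along such a circle, and let $R$ be the Euclidean reflection of $\mathbb C$ that fixes $e^{i\varphi}$. In the basis $(e^{i\varphi},ie^{i\varphi})$, both $DF$ and $R$ are upper triangular with diagonal signs $(+,-)$. So all their convex combinations are invertible. Hence $w$ is also the winding number of $R\cdot e^{i\theta}=e^{i(2\varphi-\theta)}$, which is $2\operatorname{ind}_p\mathcal L-1$. Therefore $\operatorname{ind}_p\mathcal L=(w+1)/2\le0$. ∎

## 3. Proof of Theorem 1

Since $H^2-K\ge0$, we may assume $0\le\mu<1$. Put $\lambda=(1-\mu)/(1+\mu)$. For real numbers $b_1,b_2$,
$$(b_1+b_2)^2\le\mu(b_1-b_2)^2\iff\lambda(b_1^2+b_2^2)\le-2b_1b_2.\tag{5}$$
Let $f=N+cX$. Then $B=cI-A$ is symmetric, with eigenvalues $b_i=c-\kappa_i$. By (5), hypothesis (1) is exactly (Q).

Suppose that $f$ is nowhere flat. By Lemma 3 and compactness, $\mathcal L$ is a line field on $S^2$ with finitely many singularities, all of index at most $0$. This contradicts the Poincaré–Hopf theorem.

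So the closed set of points where $f$ is flat is nonempty. It is also open: at any point $p$ of it, apply Lemma 2 to $f-f(p)$ with $\Omega=S^2$. Hence $f$ is constant, say $N+cX=a$.

We have $c\ne0$, since otherwise $N$ would be constant and $X$ would immerse $S^2$ in a plane. Thus $|X-a/c|=1/|c|$. So $X$ is a local diffeomorphism from $S^2$ to a round sphere. It is therefore a covering map, and hence a diffeomorphism. ∎

## 4. Refinements

### 4.1. The inequality is needed only near the umbilics

The following form of the theorem [GMT, Remark 1.2] is the one that answers Hopf's question on curvature diagrams.

**Theorem 2.** *Suppose that each umbilic of an immersed sphere has a neighborhood on which (1) holds, with constants $c$ and $\mu<1$ that may depend on the umbilic. Then the sphere is round.*

*Proof.* Suppose that it is not round. Fix an umbilic $p$, and put $f=N+H(p)X$. By the last paragraph of Section 3, $f$ is not constant. The compact set $Z=\{B=0\}$ consists of the umbilics where $H=H(p)$. At each of these, (1) forces $c=H(p)$. So (Q) holds, with a single $\lambda$, on an open set $U\supset Z$.

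Suppose that $f$ is flat at $q$. Then $q\in Z$. On $U\setminus Z$ the map $f$ is an immersion, so it takes the value $f(q)$ at only countably many points there. Choose $\eta\in C_c^\infty(U)$ with $\eta=1$ on $Z$. By Sard's theorem, $\eta$ has a regular value $\tau\in(0,1)$ that it takes at none of these points. Lemma 2 applies to $f-f(q)$ on $\Omega=\{\eta\ge\tau\}$, so $f$ is constant near $q$.

The set where $f$ is flat is thus open and closed, and hence empty. By Lemma 3, $p$ is an isolated umbilic, and the principal line field of $\kappa_2$, which is $\mathcal L$ near $p$, has index at most $0$ there. This holds for every umbilic, contradicting the Poincaré–Hopf theorem. ∎

### 4.2. Comparison with an ovaloid

Let $S_0$ be a closed convex surface with $K>0$, so that its Gauss map $\nu$ is a diffeomorphism. Given an immersed sphere $X$, put $Y=\nu^{-1}\circ N$. Let $A_0$ and $\kappa_1^0\ge\kappa_2^0$ be the shape operator and principal curvatures of $S_0$ at $Y$, and put $d_i=\kappa_i-\kappa_i^0$.

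**Theorem 3** ([GMT, Theorem 5.1]). *If $d_1^2+d_2^2\le2\Lambda d_1d_2$ for a constant $\Lambda\le-1$, then $X$ is a diffeomorphism onto a translate of $S_0$.*

*Proof.* By (5), $(d_1+d_2)^2\le\mu(d_1-d_2)^2$ for a constant $\mu\in[0,1)$. Let $b_1,b_2$ be the eigenvalues of $A_0-A$. Taking traces gives $|b_1+b_2|=|d_1+d_2|$. The gap between the eigenvalues of a symmetric $2\times2$ matrix is $\sqrt2$ times the norm of its trace-free part, so the triangle inequality gives $|b_1-b_2|\ge|d_1-d_2|$. By (5) again, $A_0-A$ satisfies (Q).

Now put $f=X-Y$, so that $B=A_0^{-1}(A_0-A)$. Since $\det A_0>0$ and $S_0$ is compact, $B$ satisfies (Q) with a possibly smaller $\lambda$. Section 2 did not require $B$ to be symmetric, so the argument of Section 3 shows that $f$ is constant. Thus $X$ is a local diffeomorphism to a translate of $S_0$, and hence a diffeomorphism. ∎

### 4.3. The local statement

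With one more cutoff argument, the method also applies to surfaces that are not closed.

**Theorem 4** ([GMT, Theorem 4.1]). *Suppose that (1) holds near an umbilic $p$ of any immersed surface. Then either the surface is totally umbilical near $p$, or $p$ is an isolated umbilic of index at most $0$.*

*Proof.* Let $f$ be $N+cX$ minus its value at $p$. If $f\equiv0$ near $p$, the first alternative holds. Otherwise, take a coordinate disc $D$ centered at $p$ on which (Q) holds. It suffices to find a circle $|z|=r$ in $D$ on which $f$ has no zero. Indeed, Lemma 2 with $\Omega=\{|z|\le r\}$ then shows that $f$ is not flat at $p$, and Lemma 3 applies.

Suppose that every such circle contains a zero. Pick $z_0\in D$ with $f(z_0)\neq0$, and a nonnegative $\eta\in C_c^\infty(D)$ equal to $1$ near the circle $|z|=|z_0|$. Put
$$\rho=|f|^2+e^{-s},\qquad G(s)=\int\eta^2\,\frac{|B|^2}{\rho}.$$
On every circle of radius close to $|z_0|$, the function $\log\rho$ oscillates by at least $s-C$. Cauchy–Schwarz along these circles, together with $|\nabla\log\rho|^2\le4|B|^2/\rho$, gives a constant $\beta>0$ such that
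$$G(s)\ge\beta s^2\quad\text{for large }s.\tag{6}$$

On the other hand, multiply (2) by $\eta^2$, with $t=e^{-s}$, and integrate by parts. Splitting the resulting integral at $|f|=\delta$, we get for every $\delta>0$
$$\lambda G'(s)\le C+2\int\eta\,|d\eta|\,\frac{|f||B|}{\rho}\le C_\delta+C\sqrt{m(\delta)\,G(s)}.$$
Here $m(\delta)$ is the area of $\operatorname{supp}\eta\cap\{0<|f|<\delta\}$; on that set we used $|f|\le\sqrt\rho$ and Cauchy–Schwarz. The constants are independent of $s$, and $C$ is also independent of $\delta$. Divide by $\sqrt G$, let $s\to\infty$, and then let $\delta\to0$. Since $G\to\infty$ and $m(\delta)\to0$, we find $(\sqrt G)'\to0$. Hence $G(s)=o(s^2)$, contradicting (6). ∎
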